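# Stratification descends under moderate growth, but not in general

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gómez proved that stratification descends along a weakly descendable family of geometric functors that is injective on Balmer spectra. We remove the injectivity hypothesis for locally Schur-finite categories, in every characteristic. This class includes modules over any $\mathbb E_\infty$-ring and the usual categories of algebraic geometry, modular representation theory and equivariant homotopy theory. The key step is a proof of Balmer's nerves of steel condition for this class. We also show that unconditional descent is false, even along a fully faithful functor.

## 1. Introduction

A *big* tt-category is a rigidly-compactly generated tensor-triangulated category. A *geometric functor* $f^*$ is a coproduct-preserving tt-functor between big tt-categories, and $f_*$ denotes its right adjoint. A big tt-category $\mathcal T$ is *stratified* [BHS] if $\operatorname{Spc}(\mathcal T^c)$ is weakly noetherian and Balmer–Favi support gives a bijection between localizing ideals of $\mathcal T$ and subsets of $\operatorname{Spc}(\mathcal T^c)$. A tt-category is *enhanced* if it is the homotopy category of a stably symmetric monoidal $\infty$-category.

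A family of geometric functors $f_i^*\colon\mathcal T\to\mathcal T_i$ is *weakly descendable* if
$$\mathbb 1\in \operatorname{Loc}^\otimes(f_{i*}\mathbb 1\mid i\in I).$$
Such a family is jointly conservative [Góm, Theorem 1.1]. A single fully faithful geometric functor is an example, since then $f_*\mathbb 1\cong\mathbb 1$. We write
$$\varphi\colon\coprod_i\operatorname{Spc}(\mathcal T_i^c)\to\operatorname{Spc}(\mathcal T^c)$$
for the induced map.

### Previous results

Suppose that the family is weakly descendable, each $\mathcal T_i$ is stratified, and $\operatorname{Spc}(\mathcal T^c)$ is weakly noetherian.

* Gómez [Góm, Theorem 1.2] shows that $\mathcal T$ is stratified if $\varphi$ is injective; see also [BHSZ, Theorem H]. He deduces that the derived category $\mathcal T(G;R)$ of permutation modules of a finite group $G$ is stratified when $R$ is noetherian.
* Barthel, Heard, Sanders and Zou [BHSZ] show that $\mathcal T$ is stratified if and only if the comparison map $\pi\colon\operatorname{Spc}^h(\mathcal T^c)\to\operatorname{Spc}(\mathcal T^c)$ from the homological spectrum is bijective. This is the *nerves of steel condition*. They verify it when $\varphi$ is injective, and under finiteness hypotheses which require the $f_{i*}$ to preserve compact objects.
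* The nerves of steel condition can fail, by Barthel–Hyslop–Ramzi [BHR] and Coulembier [Cou]. Hyslop [Hys] proves it for enhanced, $\mathbb Q$-linear, Schur-finite categories, in particular for rational $\mathbb E_\infty$-rings. Work of Burklund and of Chedalavada on unit-generated categories of finite height is announced in [BHR].

To my knowledge, it has remained open whether stratification always descends, and whether the nerves of steel condition holds for all $\mathbb E_\infty$-rings. We settle both questions.

### New results

A prime $\mathcal P$ of a rigid tt-category $\mathcal K$ has a residue characteristic $p\ge0$. Put $\mathbb Z_{(0)}=\mathbb Q$. Call $\mathcal P$ **Schur-finite** if, for every $x\in\mathcal K$, some nonzero idempotent of some group algebra $\mathbb Z_{(p)}\mathfrak S_n$ acts as zero on $x^{\otimes n}$ in $\mathcal K/\mathcal P$. Call $\mathcal K$ **locally Schur-finite** if all its primes are Schur-finite.

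This is a moderate growth condition (Lemma 2.2). It is easy to check without knowing the spectrum (Examples 2.5).

**Theorem A.** *Let $(f_i^*\colon\mathcal T\to\mathcal T_i)$ be weakly descendable, with every $\mathcal T_i$ stratified. Assume that every prime with more than one preimage under $\varphi$ is Schur-finite. This holds, with no condition on $\varphi$, if $\mathcal T^c$ is locally Schur-finite or if all the $\mathcal T_i^c$ are.*

*Then $\pi\circ\operatorname{Supp}^h$ is a bijection from the localizing ideals of $\mathcal T$ to the subsets of $\operatorname{Spc}(\mathcal T^c)$. If this space is weakly noetherian, then $\mathcal T$ is stratified.*

Gómez's theorem is the case in which no prime has two preimages. The main input is the following result, which needs neither rational coefficients nor an enhancement.

**Theorem B.** *Let $\mathcal K$ be an essentially small rigid tt-category. Exactly one homological prime lies over each Schur-finite prime of $\mathcal K$. In particular, the nerves of steel condition holds for $\operatorname{Perf}(R)$ for every $\mathbb E_\infty$-ring $R$.*

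The growth hypothesis in Theorem A cannot be dropped.

**Theorem C.** *There is a fully faithful geometric functor $\mathcal T\to\mathcal S$ between enhanced $\mathbb C$-linear big tt-categories with the following properties.*

1. *$\mathcal S$ is stratified and $\operatorname{Spc}(\mathcal S^c)$ has two points.*
2. *$\operatorname{Spc}(\mathcal T^c)$ is a single point, but $\mathcal T$ has exactly four localizing ideals.*

*The category $\mathcal T$ is homologically stratified but not stratified.*

We give two applications of Theorem A. The second removes the noetherian hypothesis from Gómez's theorem on permutation modules.

**Corollary D.** *Let $\mathcal S$ be stratified with noetherian spectrum, and let $R$ be an $\mathbb E_\infty$-ring. If there is a weakly descendable functor $\operatorname{Mod}(R)\to\mathcal S$, then $\operatorname{Mod}(R)$ is stratified with noetherian spectrum. In particular, this holds for $R=\operatorname{End}_{\mathcal S}(\mathbb 1)$ whenever $\mathcal S$ is enhanced, and so for $R=R\Gamma(X,\mathcal O_X)$ for every noetherian scheme $X$.*

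**Corollary E.** *Let $G$ be a finite group and $R$ any commutative ring. Then $\mathcal T(G;R)$ is stratified if and only if $\mathrm D(R)$ is stratified.*

### Results used without proof

**(Q1)** [Bal2, Bal3]. Let $\mathcal K$ be essentially small and rigid. A homological prime $\mathcal B$ is a maximal proper Serre $\otimes$-ideal of the category $\operatorname{mod}\mathcal K$ of finitely presented modules. The quotient $\mathcal A_{\mathcal B}$ is a nonzero abelian symmetric monoidal category with right exact tensor product and no nontrivial Serre $\otimes$-ideal. The functor $h_{\mathcal B}\colon\mathcal K\to\mathcal A_{\mathcal B}$ is homological and symmetric monoidal, and its values are flat. The map $\pi(\mathcal B)=\ker h_{\mathcal B}$ is surjective, and natural for geometric functors.

**(Q2)** [BCHS]. A jointly conservative family of geometric functors is jointly surjective on homological spectra, and hence on Balmer spectra.

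**(Q3)** [BHSZ, Theorems D and E]. Call $\mathcal T$ *homologically stratified* if homological support $\operatorname{Supp}^h$ is a bijection from localizing ideals to subsets of $\operatorname{Spc}^h(\mathcal T^c)$. This property descends along weakly descendable families. If $\operatorname{Spc}(\mathcal T^c)$ is weakly noetherian, then $\mathcal T$ is stratified if and only if it is homologically stratified and $\pi$ is bijective.

## 2. Schur-finiteness in any characteristic

Let $\Lambda=\mathbb Z_{(p)}$, where $p$ is a prime or $0$. The partitions in the next proof are those of Jeff Smith's construction of finite spectra of type $n$ [Rav, Appendix C]. The idea of separating points by symmetric group idempotents also comes from that construction.

**Lemma 2.1.** *For every $C\geq1$ there are $n$ and a nonzero central idempotent $e\in\Lambda\mathfrak S_n$ that kills every $(\Lambda/p)\mathfrak S_n$-module of dimension at most $C^n$.*

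*Proof.* Put $q=p$ if $p>0$, and $q=2$ otherwise. Consider the partition
$$\big((q-1)m,\ (q-1)(m-1),\ \dots,\ q-1\big)$$
of $n=(q-1)m(m+1)/2$. A box with leg length $j$ has hook length $qj+u$, where $0\le j<m$ and $1\le u\le q-1$. So all hook lengths are prime to $q$ and less than $qm$.

By the hook formula, the corresponding character $\chi$ has degree
$$d\ge n!/(qm)^n\ge (n/3qm)^n,$$
which exceeds $C^n$ for large $m$. Also $n!/d$ is prime to $q$, so $e=\frac d{n!}\sum_\sigma\chi(\sigma)\sigma$ lies in $\Lambda\mathfrak S_n$.

Over an algebraic closure of $\Lambda/p$, the block of $e$ is a $d\times d$ matrix algebra. For $p>0$ this is the theorem on blocks of defect zero [Ser, §16.4]. Hence $e$ kills every module of dimension less than $d$. ∎

Let $x$ be an object of a $\Lambda$-linear additive symmetric monoidal category. Let $\Gamma_n(x)$ be the image of $\Lambda\mathfrak S_n\to\operatorname{End}(x^{\otimes n})$, and let $\mu_n(x)$ be its minimal number of generators as a $\Lambda$-module.

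**Lemma 2.2.** *The following are equivalent.*

1. *Some nonzero idempotent of some $\Lambda\mathfrak S_n$ kills $x^{\otimes n}$.*
2. *Some element of some $\Lambda\mathfrak S_m$ having a unit coefficient kills $x^{\otimes m}$.*
3. *There is $C$ with $\mu_n(x)\le C^n$ for all $n$.*

We call such an object *Schur-finite*. See [CEO, §4] for related statements in abelian tensor categories.

*Proof.* (1)⇒(2). A nonzero idempotent does not lie in $p\Lambda\mathfrak S_n$.

(2)⇒(3). This is Latyshev's argument from the theory of polynomial identities [Lat]. We may assume $m\ge2$. Multiplying the relation by a unit and a permutation, we get
$$w_0=\sum_{\tau\ne w_0}b_\tau\tau\quad\text{on }x^{\otimes m},$$
where $w_0$ is the order-reversing permutation. The same relation holds for any $m$ chosen factors of $x^{\otimes n}$.

Suppose $\sigma\in\mathfrak S_n$ has a decreasing subsequence of length $m$. Applying the relation at those positions expresses $\sigma$, in $\Gamma_n(x)$, as a combination of lexicographically smaller permutations. Thus $\Gamma_n(x)$ is spanned by the permutations with no such subsequence.

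Each of these is a union of $m-1$ increasing subsequences. It is therefore determined by a colouring of the positions and a colouring of the values, each with $m-1$ colours. Hence $\mu_n(x)\le(m-1)^{2n}$.

(3)⇒(1). The idempotent $e$ of Lemma 2.1 kills $\Gamma_n(x)/p\Gamma_n(x)$, which has dimension $\mu_n(x)$. By Nakayama's lemma, the direct summand $e\Gamma_n(x)$ is zero. ∎

**Lemma 2.3.** *Invertible objects are Schur-finite. Schur-finite objects are closed under summands, finite sums and tensor products. In an essentially small enhanced $\Lambda$-linear tt-category, they form a thick subcategory.*

*Proof.* If $x$ is invertible, the symmetry of $x\otimes x$ is a scalar in $\operatorname{End}(\mathbb 1)$. So $(12)-(23)$ kills $x^{\otimes3}$. Relations pass to summands.

Since $\Lambda$ is a principal ideal domain, the number of generators does not increase on passing to a subquotient. The module $\Gamma_n(x\otimes y)$ is a subquotient of $\Gamma_n(x)\otimes\Gamma_n(y)$, which handles tensor products.

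The object $(x\oplus y)^{\otimes n}$ is a sum of $2^n$ objects of the form $x^{\otimes j}\otimes y^{\otimes(n-j)}$. Each matrix entry of a permutation is zero or lies in the image of $\Gamma_j(x)\otimes\Gamma_{n-j}(y)$. Hence
$$\mu_n(x\oplus y)\le4^n\max_j\mu_j(x)\mu_{n-j}(y),$$
which handles sums.

Shifts are tensor products with invertible objects, so only extensions remain. We argue as in the rational case [Hys, §3]. Let $x\to y\to z$ be a cofibre sequence with $x$ and $z$ Schur-finite. Consider the filtered object
$$Y=(\cdots\to0\to x\to y=y=\cdots)$$
of the Ind-completion. For Day convolution, the colimit and the total associated graded are exact symmetric monoidal functors. They send $Y$ to $y$ and to $x\oplus z$ respectively.

Choose a nonzero idempotent $e$ killing $(x\oplus z)^{\otimes n}$. The summand $eY^{\otimes n}$ vanishes in low filtration degrees and has zero associated graded, so it is zero. Thus $e$ kills $y^{\otimes n}$. ∎

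Now let $\mathcal P$ be a prime of an essentially small rigid tt-category $\mathcal K$. Let $\mathcal K_{\mathcal P}$ be the idempotent completion of $\mathcal K/\mathcal P$. The endomorphism ring of its unit is local [Bal1, Theorem 4.5]. The *residue characteristic* $p$ of $\mathcal P$ is that of this ring, so $\mathcal K_{\mathcal P}$ is $\mathbb Z_{(p)}$-linear.

For $y\in\mathcal K_{\mathcal P}$, the object $y\oplus\Sigma y$ lies in $\mathcal K/\mathcal P$. Consequently, a monoidal additive functor on $\mathcal K_{\mathcal P}$ that kills no nonzero object of $\mathcal K/\mathcal P$ kills no nonzero object at all.

**Proposition 2.4.**

1. *If $F\colon\mathcal K\to\mathcal K'$ is a tt-functor of rigid tt-categories and $\mathcal Q$ is a Schur-finite prime of $\mathcal K'$, then $F^{-1}\mathcal Q$ is Schur-finite.*
2. *Suppose that $\mathcal K$ is enhanced. Suppose it is generated as a thick subcategory by objects $x$ such that either $x$ is invertible, or some antisymmetrizer $\sum_{\sigma\in\mathfrak S_m}\operatorname{sgn}(\sigma)\sigma$ kills $x^{\otimes m}$. Then $\mathcal K$ is locally Schur-finite.*

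*Proof.* (1) Put $\mathcal P=F^{-1}\mathcal Q$. The induced functor $\mathcal K_{\mathcal P}\to\mathcal K'_{\mathcal Q}$ kills no nonzero object. Applying this to cones of integers shows that the residue characteristics agree. If an idempotent $e$ kills $F(x)^{\otimes n}$, then the summand $ex^{\otimes n}$ is sent to zero, so it is zero.

(2) Each $\mathcal K_{\mathcal P}$ inherits an enhancement. Apply Lemmas 2.2 and 2.3 there. ∎

**Examples 2.5.** By part (2), the following are locally Schur-finite:

* $\operatorname{Perf}(R)$, for any $\mathbb E_\infty$-ring $R$;
* $\mathcal T(G;R)^c=\mathrm K^b(\operatorname{perm}(G;R))^\natural$, for any commutative ring $R$;
* the bounded derived category of lattices over a finite flat group scheme;
* the small stable module category of a finite group scheme over a field.

In the last three cases, a representation generated by $d$ elements over the base ring is killed by the antisymmetrizer of $\mathfrak S_{d+1}$.

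By part (1) and (Q2), local Schur-finiteness descends along every jointly conservative family of geometric functors. Using affine covers, it holds for perfect complexes on quasi-compact quasi-separated schemes. Using geometric fixed points, it holds for finite $G$-spectra for any compact Lie group $G$.

## 3. Proof of Theorem B

Let $\mathcal P$ be Schur-finite of residue characteristic $p$, and put $\Lambda=\mathbb Z_{(p)}$. By (Q1), some homological prime lies over $\mathcal P$. Suppose that two distinct ones, $\mathcal B_0$ and $\mathcal B_1$, do. Write $h_i\colon\mathcal K\to\mathcal A_i$ for the corresponding functors. Each induces a symmetric monoidal functor on $\mathcal K_{\mathcal P}$ that kills no nonzero object.

**Step 1. There is a map $f\colon\mathbb 1\to a$ in $\mathcal K$ with $h_0(f)=0$ and $h_1(f)$ monic.**

This is essentially due to Balmer (compare [Bal3, Theorem A.1]). Choose an object of $\mathcal B_1\setminus\mathcal B_0$. Like every object of $\operatorname{mod}\mathcal K$, it is the image of a morphism of $\mathcal K$. That morphism is killed by $h_1$ and not by $h_0$. By rigidity we may replace it by its mate $g\colon c\to\mathbb 1$.

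Complete $g$ to a triangle $c\xrightarrow{g}\mathbb 1\xrightarrow{f}a$. Then $h_1(f)$ is monic, and $I=\ker h_0(f)$ is nonzero.

Consider the objects $M\in\mathcal A_0$ such that $M\otimes h_0(f)^{\otimes n}=0$ for some $n$. They form a Serre $\otimes$-ideal: flatness gives closure under subobjects and quotients, and for an extension one adds the two exponents. This ideal contains $I$. Indeed, the composite
$$I\to I\otimes h_0(a)\rightarrowtail h_0(a)$$
is the restriction of $h_0(f)$ to $I$, which is zero.

By (Q1) the ideal contains $\mathbb 1$, so $h_0(f^{\otimes n})=0$ for some $n$. By flatness $h_1(f^{\otimes n})$ is still monic. Replace $f$ by $f^{\otimes n}$.

Fix a triangle $\mathbb 1\xrightarrow{f}a\xrightarrow{q}b\to\Sigma\mathbb 1$.

**Step 2. An invariant that depends only on $\mathcal P$.**

For $x\in\mathcal K$, let $r(x)$ be the least $n\geq 0$ for which there is a nonzero idempotent square matrix over $\Lambda\mathfrak S_n$ all of whose entries kill $x^{\otimes n}$ in $\mathcal K_{\mathcal P}$. It is finite by hypothesis. It is at least $1$, since a nonzero idempotent matrix over $\Lambda$ has a unit entry.

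An idempotent $m\times m$ matrix defines a summand of $(x^{\otimes n})^{\oplus m}$ in $\mathcal K_{\mathcal P}$. Its entries act as zero exactly when this summand is zero, and each $h_i$ detects this. Hence *$r(x)$ can be computed from $h_0(x)$ in $\mathcal A_0$, and equally from $h_1(x)$ in $\mathcal A_1$.*

**Step 3. $r(a)\le r(b)$.**

Since $h_0(f)=0$, the map $h_0(q)$ is monic. By flatness, $h_0(q)^{\otimes n}$ is an $\mathfrak S_n$-equivariant monomorphism. So every element of $\Lambda\mathfrak S_n$ that kills $h_0(b)^{\otimes n}$ also kills $h_0(a)^{\otimes n}$.

**Step 4. $r(b)\le r(a)-1$.**

We work in $\mathcal A_1$ and omit $h_1$ from the notation. Both $f$ and $\Sigma f\cong\Sigma\mathbb 1\otimes f$ are monic, so
$$0\to\mathbb 1\xrightarrow{f}a\xrightarrow{q}b\to0$$
is exact. Put $n=r(a)$. Let $E\colon\Lambda\mathfrak S_n\to\Lambda\mathfrak S_{n-1}$ be the linear map that discards the permutations not fixing $n$. For $z\in\Lambda\mathfrak S_n$ we have
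$$(q^{\otimes(n-1)}\otimes 1_a)\circ z\circ(1\otimes f)=(1\otimes f)\circ E(z)\circ q^{\otimes(n-1)}$$
as maps $a^{\otimes(n-1)}\to b^{\otimes(n-1)}\otimes a$. For a permutation fixing $n$ this is naturality. For any other permutation the left side contains $qf=0$.

The map $q^{\otimes(n-1)}$ is epic, and $1\otimes f$ is monic. So if $z$ kills $a^{\otimes n}$, then $E(z)$ kills $b^{\otimes(n-1)}$.

Choose representatives $g_1,\dots,g_n$ of $\mathfrak S_n/\mathfrak S_{n-1}$. Left multiplication on the free right $\Lambda\mathfrak S_{n-1}$-module $\Lambda\mathfrak S_n$ gives an injective ring homomorphism
$$\Lambda\mathfrak S_n\to\operatorname{Mat}_n(\Lambda\mathfrak S_{n-1}),\qquad z\mapsto\big(E(g_i^{-1}zg_j)\big)_{i,j}.$$
Apply it entrywise to a nonzero idempotent matrix that kills $a^{\otimes n}$. The result is a nonzero idempotent matrix over $\Lambda\mathfrak S_{n-1}$ whose entries kill $b^{\otimes(n-1)}$.

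Steps 3 and 4 contradict each other. This proves the first assertion of Theorem B. The second follows from Examples 2.5. ∎

## 4. Descent and applications

**Proof of Theorem A.** If all $\mathcal T_i^c$ are locally Schur-finite, then so is $\mathcal T^c$, by Proposition 2.4(1) and (Q2). This justifies the sufficient conditions in the statement.

By (Q3), each $\mathcal T_i$ is homologically stratified and has bijective comparison map. By (Q3) again, $\mathcal T$ is homologically stratified.

Let $\mathcal P\in\operatorname{Spc}(\mathcal T^c)$. By (Q2) and the naturality of $\pi$, the set $\varphi^{-1}(\mathcal P)$ surjects onto the nonempty set $\pi^{-1}(\mathcal P)$. If the former has one element, so does the latter. Otherwise $\mathcal P$ is Schur-finite, and $\pi^{-1}(\mathcal P)$ has one element by Theorem B.

Thus $\pi$ is bijective, which gives the classification. The last assertion follows from (Q3). ∎

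**Proof of Corollary D.** By (Q2), $\operatorname{Spc}(\operatorname{Perf}R)$ is a continuous image of a noetherian space, so it is noetherian. Now apply Theorem A and Examples 2.5.

For $R=\operatorname{End}_{\mathcal S}(\mathbb 1)$, the canonical functor $\operatorname{Mod}(R)\to\mathcal S$ is geometric and fully faithful. For a noetherian scheme $X$, the category $\mathrm D_{qc}(X)$ is stratified with spectrum $X$ [BHS, Corollary 5.10]. ∎

**Proof of Corollary E.** The category $\mathcal T(G;R)$ is the localizing subcategory of $\mathrm K(\operatorname{Perm}(G;R))$ generated by the modules $R(G/H)$. In it, $\operatorname{Hom}^*(R(G/H),C)=H^*(C^H)$.

Inflation $\mathrm D(R)\to\mathcal T(G;R)$ is fully faithful, and restriction to the trivial group is a retraction of it. Put $X=\operatorname{Spc}(\mathcal T(G;R)^c)$. These two functors induce a map $\rho\colon X\to\operatorname{Spec}R$ and a section $s$ of $\rho$. Both maps pull back Thomason subsets to Thomason subsets.

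Recall that a subset is *weakly visible* if it is the intersection of a Thomason subset with the complement of one. A spectrum is weakly noetherian if all its points are weakly visible.

Suppose that $\mathcal T(G;R)$ is stratified. Since $s$ is injective, $\operatorname{Spec}R$ is weakly noetherian. Theorem A, applied to inflation, shows that $\mathrm D(R)$ is stratified.

Conversely, suppose that $\mathrm D(R)$ is stratified. Then it is generated by the residue fields $k(\mathfrak p)$, since their supports cover the spectrum. Following [Góm], consider the base change functors
$$g_{\mathfrak p}^*\colon\mathcal T(G;R)\to\mathcal T(G;k(\mathfrak p)).$$
Their targets are stratified with noetherian spectrum by [BG]. (In characteristic zero the targets are semisimple and this is immediate.)

Let $F\to k(\mathfrak p)$ be a free resolution over $R$, with trivial $G$-action. The map $k(\mathfrak p)\otimes_RF\to k(\mathfrak p)$ has an adjoint $F\to g_{\mathfrak p*}\mathbb 1$. Applying $\operatorname{Hom}^*(R(G/H),-)$ to this adjoint gives the isomorphism $H^*(F)\to k(\mathfrak p)$. So $g_{\mathfrak p*}\mathbb 1$ is the inflation of $k(\mathfrak p)$, and the family is weakly descendable.

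By Theorem A and Examples 2.5, it remains to show that $X$ is weakly noetherian. The fibre $X_{\mathfrak p}=\rho^{-1}(\mathfrak p)$ is weakly visible. By (Q2) it is the image of the spectrum of $\mathcal T(G;k(\mathfrak p))^c$, so it is noetherian.

Let $\mathcal P\in X_{\mathfrak p}$. Its closure is the filtered intersection of the supports of compact objects that contain $\mathcal P$. Hence there is a compact $c$ with
$$\operatorname{supp}(c)\cap X_{\mathfrak p}=\overline{\{\mathcal P\}}\cap X_{\mathfrak p}.$$
The set $\operatorname{gen}(\mathcal P)$ of generalizations of $\mathcal P$ is the complement of a Thomason subset. So $\{\mathcal P\}=X_{\mathfrak p}\cap\operatorname{supp}(c)\cap\operatorname{gen}(\mathcal P)$ is weakly visible. ∎

Non-noetherian rings with $\mathrm D(R)$ stratified exist: any non-noetherian semi-artinian absolutely flat ring is an example [Ste].

## 5. Proof of Theorem C

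Like [BHR] and [Cou], we start from Deligne's categories. The device of looking at summands of maximal size also appears in [Cou]. The new point is to realize a failure of the nerves of steel condition inside a stratified category.

### 5.1. An abelian tensor category

Fix $t\in\mathbb C\setminus\mathbb Z$. Let $\mathcal C_t=\operatorname{Rep}(GL_t)$ be the universal $\mathbb C$-linear idempotent complete additive rigid symmetric monoidal category on an object of dimension $t$. Write $Y^{r,s}=Y^{\otimes r}\otimes(Y^\vee)^{\otimes s}$. We use two facts from [Del, §10].

* Morphisms between mixed tensor powers of the generator have a basis of walled Brauer diagrams.
* $\mathcal C_t$ is semisimple, and its simple objects have endomorphism ring $\mathbb C$.

Let $W\in\mathcal C_t$ and $U\in\mathcal C_{t+1}$ be the generators. The *size* of a simple object is the least $r+s$ such that it is a summand of the $(r,s)$ mixed tensor power of the generator.

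Let $\mathcal L$ be the semisimple category of finitely supported $\mathbb Z$-graded objects of $\mathcal C_t$. We call this grading *weight*; it contributes no signs. Put $W$ in weight $0$, let $\ell$ be the unit placed in weight $1$, and set $N=W\otimes\ell^{-1}$. The simple objects of $\mathcal L$ are the $Y\otimes\ell^j$ with $Y\in\mathcal C_t$ simple, and we assign them the size of $Y$.

Call an object of $\mathcal L$ **good** if all its simple summands of maximal size have weight $0$. Finite sums of good objects are good.

Let $\mathcal R$ be the category of pairs $(M,\theta)$, where $\theta\colon M\to N\otimes M$ is a morphism in $\mathcal L$. It is abelian, with kernels and cokernels computed in $\mathcal L$. It is rigid symmetric monoidal by the formulas for Lie algebra representations: a tensor product carries $\theta\otimes1+1\otimes\theta'$, with $N$ moved to the front, and a dual carries the negative transpose.

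Let $V=(W\oplus\ell,\theta)$, where $\theta$ is the identification $W\cong N\otimes\ell$ on $W$ and is zero on $\ell$. It has dimension $t+1$. So there is a symmetric monoidal functor
$$J\colon\mathcal C_{t+1}\to\mathcal R,\qquad J(U)=V.$$

**Lemma 5.1.** *$J$ is fully faithful.*

*Proof.* By duality it suffices to consider maps $U^{\otimes r}\to U^{\otimes s}$. In $\mathcal L$ we have
$$V^{\otimes r}=\bigoplus_{j=0}^rM_j,\qquad M_j=\bigoplus_{I\subseteq\{1,\dots,r\},\ |I|=j}W^{\otimes I}\otimes\ell^{r-j}.$$
A nonzero map $W^{\otimes j}\otimes\ell^{r-j}\to W^{\otimes j'}\otimes\ell^{s-j'}$ requires $j=j'$ and $r=s$. So both Hom spaces vanish when $r\ne s$.

An endomorphism $\phi$ of $V^{\otimes r}$ has components $\phi_j\in\operatorname{End}(M_j)$. The composite
$$\mathbb C\mathfrak S_r=\operatorname{End}(U^{\otimes r})\to\operatorname{End}_{\mathcal R}(V^{\otimes r})\to\operatorname{End}(M_r)=\mathbb C\mathfrak S_r$$
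is the identity. It therefore suffices to show that $\phi_j=0$ implies $\phi_{j-1}=0$, for $1\le j\le r$.

If $\phi_j=0$, then $(1_N\otimes\phi_{j-1})\theta=0$ on $M_j$. Fix subsets $I,I'$ with $|I|=j$ and $|I'|=j-1$. Suppressing powers of $\ell$, the component $W^{\otimes I}\to W\otimes W^{\otimes I'}$ of this equation is
$$\sum_{i\in I}(1_W\otimes\phi_{I',\,I\setminus i})\circ\sigma_i=0.$$
Here $\sigma_i$ moves the $i$th factor to the front, and the $\phi_{I',I\setminus i}$ are matrix entries of $\phi_{j-1}$. In $\mathbb C\mathfrak S_j$ the terms of this sum are supported on distinct cosets of $\mathfrak S_{j-1}$, so each term vanishes. Every $(j-1)$-element subset has the form $I\setminus i$. Hence $\phi_{j-1}=0$. ∎

**Lemma 5.2.** *If $Z\in\mathcal C_{t+1}$ is simple, then the underlying object of $J(Z)$ is good.*

*Proof.* Let $n$ be the size of $Z$. Write $Z$ as the image of an idempotent $e$ on $U^{r,s}$, with $r+s=n$. In $\mathcal L$ we have $V^{r,s}=W^{r,s}\oplus M'$, where all simple summands of $M'$ have size less than $n$. Since $W^{r,s}$ has weight $0$, it suffices to show that $J(Z)$ has a summand of size $n$.

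In both $\operatorname{End}(U^{r,s})$ and $\operatorname{End}(W^{r,s})$, the diagrams with fewer than $n$ through strands span an ideal with quotient $\mathbb C[\mathfrak S_r\times\mathfrak S_s]$. This ideal consists of the maps that factor through sums of shorter mixed tensor powers. By minimality of $n$, the image $\bar e$ of $e$ in the quotient is nonzero.

For a diagram $d$, the $W^{r,s}\to W^{r,s}$ component of $J(d)$ is the same diagram $d$. So this component of $J(e)$ also has image $\bar e\ne0$. Hence $J(e)$ does not factor through a sum of simple objects of size less than $n$. ∎

Let $\mathcal W\subseteq\mathcal R$ be the full subcategory of objects that have a finite filtration with quotients of the form $J(Z)$, with $Z$ simple. By Lemma 5.1, these $J(Z)$ have endomorphism ring $\mathbb C$ and are pairwise Hom-orthogonal. Ringel's simplification theorem [Rin, §1.2] says that the extension closure of such a family in an abelian category is closed under kernels and cokernels. Since $\mathcal L$ is semisimple, Lemma 5.2 now gives:

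$(\ast)$ *$\mathcal W$ is closed under kernels, cokernels and extensions in $\mathcal R$, and all its objects are good.*

### 5.2. The stratified category $\mathcal S$

In cochain complexes over $\operatorname{Ind}\mathcal L$, consider the following commutative algebras with zero differential:
$$B=\mathbb 1\oplus N[-1]\ \text{ (square zero)},\qquad S=\mathbb C[u]=\bigoplus_{j\ge0}\ell^{-j},\qquad A=S\otimes B.$$
Thus $u$ has weight $-1$. Let $\mathcal S=\mathrm D(A)$ be the derived category of dg $A$-modules. It is an enhanced big tt-category, generated by the objects $A\otimes M$ with $M\in\mathcal L$.

Base change along $A\to S\to S/u=\mathbb 1$ and along $A\to S\to S[u^{-1}]$ gives geometric functors
$$F_0\colon\mathcal S\to\mathrm D(\operatorname{Ind}\mathcal L),\qquad F_1\colon\mathcal S\to\mathrm D(S[u^{-1}])\simeq\mathrm D(\operatorname{Ind}\mathcal C_t).$$
In both targets, every object is a sum of shifts of simple objects $Y$, and the unit is a summand of each $Y\otimes Y^\vee$. So both targets are stratified, with one-point spectrum.

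The pair $(F_0,F_1)$ is weakly descendable. Indeed:

* $A$ is an extension of $S$ by $S\otimes N[-1]$;
* $S$ is the fibre of $S[u^{-1}]\to S[u^{-1}]/S$;
* $S[u^{-1}]/S$ has an exhaustive increasing filtration with quotients $(S/u)\otimes\ell^j$, for $j\ge1$.

The cone of $u$ is compact, and is killed by $F_1$ but not by $F_0$. By (Q2), $\operatorname{Spc}(\mathcal S^c)$ therefore has exactly two points, and $\varphi$ is bijective. So $\mathcal S$ is stratified, by Theorem A.

### 5.3. The subcategory $\mathcal T$

For $(M,\theta)\in\mathcal R$, let $\Phi(M,\theta)$ be $A\otimes M$ with the $A$-linear differential extending $\theta\colon M\to N\otimes M$. It squares to zero because $A$ is concentrated in degrees $0$ and $1$.

Filtering $M$ by weight exhibits $\Phi(M,\theta)$ as a finite iterated extension of modules $A\otimes M'$ with zero differential, where $M'\in\mathcal L$. So it is compact, and tensor products with it need not be derived. We obtain a symmetric monoidal functor $\Phi\colon\mathcal R\to\mathcal S^c$.

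Let $\mathcal T\subseteq\mathcal S$ be the localizing subcategory generated by the objects $\Phi(V^{r,s})$, for $r,s\ge0$. These are compact, include the unit, and are closed under tensor products and duals. So $\mathcal T$ is an enhanced big tt-category, $\mathcal T^c$ is the thick subcategory they generate, and the inclusion $\mathcal T\to\mathcal S$ is geometric and fully faithful.

**Lemma 5.3.** *For $X\in\mathcal T^c$, the object $\bigoplus_iH^i(F_0X)$ of $\mathcal L$ is good.*

*Proof.* Let $X\in\mathcal S^c$. Tensor $X$ over $A$ with the triangle of $A$-modules $N[-1]\to B\to\mathbb 1\to N$. This gives a natural map $F_0X\to N\otimes F_0X$. Taking $H^0$ defines a functor $\mathcal H\colon\mathcal S^c\to\mathcal R$ that lifts $H^0F_0$. It is homological, because exactness in $\mathcal R$ is tested in $\mathcal L$.

The complex $B\otimes_A\Phi(M,\theta)$ is $M\xrightarrow{\theta}N\otimes M$. So $\mathcal H(\Phi(M,\theta)[i])$ is zero for $i\ne0$, and is $(M,\pm\theta)$ for $i=0$. The sign is irrelevant, since multiplication by $(-1)^j$ in weight $j$ gives $(M,\theta)\cong(M,-\theta)$.

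By $(\ast)$, the objects $X$ with $\mathcal H(X[i])\in\mathcal W$ for all $i$ form a thick subcategory. It contains every $\Phi(V^{r,s})$, hence all of $\mathcal T^c$. The lemma follows because objects of $\mathcal W$ are good. ∎

**Proposition 5.4.** *If $X\in\mathcal T^c$ is nonzero, then $F_0X\ne0$ and $F_1X\ne0$.*

*Proof.* Decompose $S\otimes_AX$ into isotypic components:
$$S\otimes_AX\cong\bigoplus_YY\otimes C_Y.$$
Here $Y$ runs over finitely many simple objects of $\mathcal C_t$, and each $C_Y$ is a perfect complex of weight-graded $\mathbb C[u]$-modules. We may take each $C_Y$ minimal, that is, a bounded complex of finitely generated graded free modules whose differential is divisible by $u$. Then
$$H^*(F_0X)=\bigoplus_YY\otimes C_Y/uC_Y.$$

The functors $F_0$ and $F_1$ are jointly conservative and factor through $S\otimes_A-$. So some $C_Y$ is nonzero, and hence $F_0X\ne0$.

Choose $Y$ of maximal size with $C_Y\ne0$. By Lemma 5.3, all free generators of $C_Y$ have weight $0$. The differential preserves weight and is divisible by $u$, so it is zero. Thus $C_Y[u^{-1}]$ has nonzero cohomology, and $F_1X\ne0$. ∎

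**End of the proof of Theorem C.** The restrictions of $F_0$ and $F_1$ to $\mathcal T$ are jointly conservative. By (Q2), every prime of $\mathcal T^c$ is the kernel of one of them. By Proposition 5.4, $\operatorname{Spc}(\mathcal T^c)$ is the single point $(0)$.

Consider the morphism
$$v\colon A\xrightarrow{\ u\ }A\otimes\ell\subseteq\Phi(V).$$
It lies in $\mathcal T$ because $\mathcal T$ is a full subcategory. We have $F_0(v)=0$, while $F_1(v)$ is a split monomorphism. Let $E\in\mathcal T$ be the homotopy colimit of
$$\mathbb 1\xrightarrow{v}\Phi(V)\xrightarrow{1\otimes v}\Phi(V)^{\otimes2}\to\cdots.$$
Then $F_0E=0$ and $F_1E\ne0$. So the kernel of $F_0$ on $\mathcal T$ is a nonzero proper localizing ideal. Since the spectrum is a point, $\mathcal T$ is not stratified.

Finally, the inclusion $\mathcal T\to\mathcal S$ is fully faithful, hence weakly descendable. By (Q3), $\mathcal T$ is homologically stratified. By (Q2) and (Q3), its homological spectrum has at most two points. It has more than two localizing ideals, so it has exactly four. ∎
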